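\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{a4wide}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{{\mathcal M}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Total mean curvature and Gowdy spacetimes]
{Total mean curvature and the initial geometry of a Gowdy spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Lott's theorem that a vacuum Gowdy spacetime, of
any dimension, is AVTD (asymptotically velocity term dominated) in an
integral sense. In place of an energy computation, we use the trace of the
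evolution equation for the second fundamental form. The same argument gives
Lott's theorem on four dimensional nonGowdy spacetimes, without its
holonomy hypothesis.
\end{abstract}

\maketitle

\section{Introduction} \label{sect1}

This paper concerns vacuum spacetimes with a torus symmetry, near an initial
singularity. A basic question is whether the spatial derivatives in the
Einstein equations become negligible there, that is, whether the spacetime
is AVTD (asymptotically velocity term dominated). Background can be found in
\cite{Isenberg}.

For four dimensional Gowdy spacetimes, Isenberg and Moncrief established
AVTD behavior in the polarized case \cite{Isenberg-Moncrief}, and
Ringstr\"om obtained pointwise asymptotics without polarization
\cite{Ringstrom1}. Lott proved an integral form of AVTD behavior in every
dimension \cite[Theorem 1.3]{Lott}. We take this to be the main theorem of
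\cite{Lott}, and our purpose is to give a simpler proof of it.

Consider a vacuum spacetime with a free spatial $T^N$-action, which may be
globally twisted, and with quotient $(0,t_0] \times S^1$. Let $G$ be the
$(N \times N)$-matrix of inner products of the Killing fields. As in
\cite{Lott}, the time $t$ is areal, meaning that $\det G = t^N$. Write
$t = e^{-\tau}$ and $t_0 = e^{-\tau_0}$. The spacetime is {\em Gowdy} if the
distribution orthogonal to the orbits is integrable. In that case, dropping
the spatial derivatives from the equation for $G$ leaves
$(G^{-1}G_\tau)_\tau = 0$.

Lott measures the failure of this equation with a Sobolev norm
$\| \cdot \|_{H^{-1}_\tau}$, which we recall in (\ref{norm}). Let $\M(\tau)$
be the total mean curvature of the time-$\tau$ slice, normalized as in
(\ref{M}). The following is Lott's theorem, with an explicit bound.

\begin{theorem} \label{thm1}
Any vacuum Gowdy spacetime as above satisfies
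\begin{equation}
\int_{\tau_0}^\infty e^{N\tau}
\left\| (G^{-1}G_\tau)_\tau \right\|^2_{H^{-1}_\tau} \, d\tau
\: \le \: 4N^3 \M(\tau_0) \: < \: \infty.
\end{equation}
\end{theorem}

The only earlier proof that we know is the one in \cite{Lott}. It starts
from formulas for the Ricci tensor of a torus bundle over a Lorentzian base.
It then introduces an energy for $G$, differentiates the energy using the
nonlinear wave equation, and finds a prefactor that makes it monotonic in the
right direction. A duality argument over spacetime gives the conclusion.

The proof here does not differentiate any quadratic expression in $G$. It
uses the standard evolution equation for the second fundamental form $K$ of a
slice, written as
\begin{equation} \label{key}
\partial_\tau (K \dvol) = (\ell \Ric - \nabla^2 \ell) \dvol,
\end{equation}
where $\ell$ is the lapse. The restriction of (\ref{key}) to the orbit
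directions is the equation for $G$. The trace of (\ref{key}) is the estimate
needed for the spatial derivative of $G$, because the scalar curvature of an
areal slice is minus the square of that derivative, up to a constant. One
integration by parts at fixed time finishes the proof.

The trace argument does not use the Gowdy condition, so it also applies to
four dimensional nonGowdy spacetimes. Their metrics can be written as
\begin{align} \label{T2}
\overline{g} = \: & e^{2(\eta-U)}(-dt^2 + a^{-2} d\theta^2)
+ e^{2U} \left( dx^1 + A \, dx^2 + (B^1 + AB^2) \, d\theta \right)^2 \\
& + e^{-2U} t^2 \left( dx^2 + B^2 \, d\theta \right)^2, \notag
\end{align}
with coefficients depending on $t$ and $\theta$. As usual, $x^1$ and $x^2$
are chosen so that the first twist constant vanishes. (In \cite{Lott}, the
symbols for $t$, $B^1$ and $B^2$ are $R$, $G$ and $H$.) Put
\begin{equation}
V = a(a^{-1}U_\tau)_\tau - \frac12 e^{2\tau} e^{4U} A_\tau^2,
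\qquad W = e^{4U} a^2 A_\theta^2.
\end{equation}
The velocity term dominated equation for $U$ is $V = 0$. The norm in the next
theorem is Lott's scalar norm, recalled in (\ref{norm2}).

\begin{theorem} \label{thm2}
Any vacuum metric (\ref{T2}) on $(0,t_0] \times T^3$ satisfies
\begin{equation} \label{est2}
\int_{\tau_0}^\infty e^{2\tau}
\left\| V + \tfrac12 W \right\|^2_{H^{-1}_\tau} \, d\tau
\: \le \: \frac12 \M(\tau_0).
\end{equation}
In particular, if
$\int_{\tau_0}^\infty e^{2\tau} \| W \|^2_{H^{-1}_\tau} \, d\tau$ is finite
then so is
$\int_{\tau_0}^\infty e^{2\tau} \| V \|^2_{H^{-1}_\tau} \, d\tau$.
\end{theorem}

The last statement is \cite[Theorem 1.6]{Lott}, where it is proved with a
second energy, under the additional hypothesis that
$\int_{S^1} B^2 \, d\theta$ is bounded below.

Several of the ingredients have appeared before. The norms, and the plan of
bounding the spatial derivatives by a monotonic quantity, are due to Lott. In
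the second half of \cite{Lott} he uses the trace of (\ref{key}) for constant
mean curvature foliations \cite[Theorem 1.9]{Lott}. Our observation is that
the same identity, applied to the areal foliation, replaces the energy
computations in the first half. A related use of the constraint and lapse
equations to differentiate a wave map energy, in constant mean curvature
gauge, is due to Choquet-Bruhat and Moncrief; see
\cite[Section 4.2]{Choquet-Bruhat1}. In four dimensions there are also
nondecreasing energies in \cite{Isenberg-Moncrief} and, with twist, in
\cite{Ringstrom2}. What we offer is a derivation, rather than a new monotonic
quantity; see Remark \ref{energy}.

Section \ref{sect2} contains the proofs, and Section \ref{sect3} has some
comments on their scope.

\section{Torus symmetries} \label{sect2}

Subsection \ref{subsect2.1} sets up the notation and computes the right-hand
side of (\ref{key}). In Subsection \ref{subsect2.2} we take the trace.
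Theorem \ref{thm1} is proved in Subsection \ref{subsect2.3}, and Theorem
\ref{thm2} in Subsection \ref{subsect2.4}.

\subsection{Geometric setup} \label{subsect2.1}

All data are smooth. Let $Y$ be the quotient circle of a slice, with a fixed
orientation and a local coordinate $y$. The local Killing fields
$\partial_I = \partial/\partial x^I$, $1 \le I \le N$, form a flat frame for
a vector bundle $E$ on $Y$. As in \cite{Lott}, we allow $E$ to have any
holonomy in $\SL(N,\R)$. We identify a fiber of $E$ with the tangent spaces of
the corresponding orbit.

After identifying the slices by their normal flow, the metric becomes
\begin{equation} \label{metric}
\overline{g} = - \ell^2 d\tau^2 + \gamma, \qquad
\gamma = h \, dy^2 + \sum_{I,J=1}^N G_{IJ} (dx^I + B^I dy)(dx^J + B^J dy).
\end{equation}
The coefficients depend on $\tau$ and $y$, with $\ell > 0$ and
$\det G = e^{-N\tau}$. In the Gowdy case we can locally take $B^I = 0$. Put
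\begin{equation} \label{mu}
ds = \sqrt{h} \, dy, \qquad \dvol = e^{-N\tau/2} \, ds, \qquad
\mu = N \ell^{-1} \dvol.
\end{equation}
Thus $\dvol$ is the volume density of $\gamma$ with the factor
$dx^1 \cdots dx^N$ omitted. Since the lapse for the time $t$ is $\ell/t$, the
density $\mu$ is the one used in \cite{Lott}. On a given slice, let $z$ be a
local coordinate with $dz = \mu$. Derivatives in $s$ and $z$ are taken at
fixed $\tau$, and derivatives in $\tau$ are taken at fixed $y$. Put
\begin{equation}
P = G^{-1} G_\tau, \qquad Q = G^{-1} G_z.
\end{equation}
These are $G$-self-adjoint endomorphisms of $E$, with $\Tr P = -N$ and
$\Tr Q = 0$. For a self-adjoint endomorphism $\sigma$, we write
$|\sigma|^2 = \Tr(\sigma^2)$.

Let $K = - \frac{1}{2\ell} \gamma^{-1} \gamma_\tau$ be the second fundamental
form of a slice, with respect to the normal pointing toward the singularity,
and put $H = \Tr K$. Let $\Ric$, $R$ and $\nabla^2$ be the Ricci tensor,
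scalar curvature and Hessian of $\gamma$. We regard $K$, $\Ric$ and
$\nabla^2 \ell$ as endomorphisms of the tangent bundle of the slice. Any
vacuum metric $-\ell^2 d\tau^2 + \gamma(\tau)$ satisfies the constraint and
evolution equations \cite[Chapter VI]{Choquet-Bruhat2}
\begin{equation} \label{ADM}
H^2 = |K|^2 - R, \qquad
\partial_\tau K = \ell H K + \ell \Ric - \nabla^2 \ell.
\end{equation}
As $\partial_\tau \dvol = - \ell H \dvol$, the second equation is the same as
(\ref{key}).

\begin{lemma} \label{slice}
Each slice has $R \le 0$. The endomorphism $T = \ell \Ric - \nabla^2 \ell$
preserves $E$, and
\begin{equation} \label{T}
T|_E \, \dvol = - \frac{N}{2} e^{-N\tau} Q_z \, \mu, \qquad
\int_Y \Tr T \, \dvol = - \frac{N}{4} e^{-N\tau} \int_Y |Q|^2 \mu.
\end{equation}
\end{lemma}
\begin{proof}
On the given slice, replace $x^I$ locally by $x^I + \int B^I dy$. This does
not change the fields $\partial_I$, and it gives $\gamma = ds^2 + G(s)$. The
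orbits are then flat equidistant hypersurfaces, with shape operator
$S = \frac12 G^{-1} G_s$. With respect to the splitting
$\R \partial_s \oplus E$, the Riccati, Gauss and Codazzi equations
\cite[Section 3.2]{Petersen} give
\begin{equation}
\Ric = \begin{pmatrix} - \Tr(S_s + S^2) & 0 \\ 0 & - S_s - (\Tr S) S
\end{pmatrix},
\qquad \text{while} \qquad
\nabla^2 \ell = \begin{pmatrix} \ell_{ss} & 0 \\ 0 & \ell_s S \end{pmatrix}.
\end{equation}
Since $\det G$ is constant on the slice, $\Tr S = 0$. Hence
\begin{equation} \label{S}
R = - |S|^2, \qquad T|_E = - (\ell S)_s, \qquad
\Tr T = - \ell |S|^2 - \ell_{ss}.
\end{equation}
By (\ref{mu}), we have $\ell S = \frac{N}{2} e^{-N\tau/2} Q$ and
$\int_Y \ell_{ss} \dvol = 0$. Substituting gives (\ref{T}).
\end{proof}

\subsection{Total mean curvature} \label{subsect2.2}

Put
\begin{equation} \label{M}
\M(\tau) = \int_Y H \dvol.
\end{equation}

\begin{proposition} \label{mono}
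Whether or not the spacetime is Gowdy, we have
\begin{equation} \label{bound}
\int_{\tau_0}^\infty e^{-N\tau} \int_Y |Q|^2 \mu \: d\tau
\: \le \: \frac{4}{N} \M(\tau_0).
\end{equation}
\end{proposition}
\begin{proof}
Taking the trace of (\ref{key}) and using Lemma \ref{slice} gives
\begin{equation}
\frac{d\M}{d\tau} = - \frac{N}{4} e^{-N\tau} \int_Y |Q|^2 \mu.
\end{equation}
So it is enough to show that $H > 0$. Let $\nu$ be the unit normal to the
orbits within a slice, and put $\kappa = \gamma(K\nu,\nu)$. The trace of $K$
over the orbit directions is
$H - \kappa = - \frac{1}{2\ell} \Tr P = \frac{N}{2\ell} > 0$. As $R \le 0$,
the constraint in (\ref{ADM}) gives $H^2 \ge |K|^2 \ge \kappa^2$. It follows
that $H + \kappa \ge 0$, and hence $H > 0$.
\end{proof}

\subsection{Gowdy spacetime} \label{subsect2.3}

We first recall the norm from \cite[Subsection 2.2]{Lott}. At a fixed time,
the connection $\partial_z + \frac12 Q$ on $E$ is compatible with $G$.
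Therefore the induced derivative
$D\sigma = \sigma_z + \frac12 [Q,\sigma]$ of a self-adjoint endomorphism
$\sigma$ is again self-adjoint. For self-adjoint $\xi$, put
\begin{equation} \label{norm}
\| \xi \|_{H^{-1}_\tau} = \sup_{\sigma \neq 0}
\frac{\int_Y \Tr(\xi \sigma) \, \mu}
{\left( \int_Y \left( |\sigma|^2 + |D\sigma|^2 \right) \mu \right)^{1/2}},
\end{equation}
the supremum being over smooth self-adjoint endomorphisms of $E$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $B^I = 0$, the endomorphism $K$ preserves $E$, and
$K|_E \dvol = - \frac{1}{2N} P \mu$. By Lemma \ref{slice}, the restriction of
(\ref{key}) to $E$ is
\begin{equation}
\partial_\tau (P \mu) = N^2 e^{-N\tau} Q_z \, \mu.
\end{equation}
The trace of this equation says that $\partial_\tau \mu = 0$. Thus
$P_\tau = N^2 e^{-N\tau} Q_z$.

As $\Tr(Q[Q,\sigma]) = 0$, integration by parts on $Y$ gives
\begin{equation}
\int_Y \Tr(Q_z \sigma) \, \mu = - \int_Y \Tr(Q \sigma_z) \, \mu
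= - \int_Y \Tr(Q \, D\sigma) \, \mu.
\end{equation}
The Cauchy--Schwarz inequality now shows that
$\| Q_z \|^2_{H^{-1}_\tau} \le \int_Y |Q|^2 \mu$. Hence at each time,
\begin{equation}
e^{N\tau} \| P_\tau \|^2_{H^{-1}_\tau} \le
N^4 e^{-N\tau} \int_Y |Q|^2 \mu.
\end{equation}
Integrating over $\tau$ and applying Proposition \ref{mono} proves the
theorem.
\end{proof}

\begin{remark} \label{energy}
Although the proof does not need it, one can recover Lott's energy from $\M$.
In the Gowdy case, $|K|^2 = \kappa^2 + \frac{1}{4\ell^2} |P|^2$ and
$\kappa = H - \frac{N}{2\ell}$. The constraint then becomes
\begin{equation}
4N^2 H \dvol = \left( N^2 + |P|^2 + N^2 e^{-N\tau} |Q|^2 \right) \mu.
\end{equation}
It follows that the functional $\widetilde{\mathcal E}$ of
\cite[Subsection 2.2]{Lott} equals $4\M - \int_Y \mu$. This accounts for the
prefactor in its definition.
\end{remark}

\subsection{NonGowdy spacetime} \label{subsect2.4}

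The metric (\ref{T2}) has the form (\ref{metric}), with $N = 2$, $y = \theta$
and $\mu = 2a^{-1} d\theta$. For a function $f$ on $Y$, the norm of
\cite[Subsection 2.3]{Lott} is
\begin{equation} \label{norm2}
\| f \|_{H^{-1}_\tau} = \sup_{\sigma \neq 0}
\frac{\int_Y f \sigma \, a^{-1} d\theta}
{\left( \int_Y \left( \sigma^2 + a^2 \sigma_\theta^2 \right) a^{-1} d\theta
\right)^{1/2}},
\end{equation}
where $\sigma$ now runs over smooth functions. The Einstein equation for $U$
is \cite[(9)]{Isenberg-Weaver}, in which $\alpha = a^2$. In terms of $\tau$,
it reads
\begin{equation} \label{U}
V + \frac12 W = e^{-2\tau} a (aU_\theta)_\theta.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
In the $G$-orthonormal coframe $e^U(dx^1 + A \, dx^2)$, $te^{-U} dx^2$, the
diagonal entries of $G_\theta$ are $\pm 2U_\theta$. Since
$\partial_z = \frac{a}{2} \partial_\theta$, this gives
$|Q|^2 \mu \ge 4 a U_\theta^2 \, d\theta$. From (\ref{U}), integration by
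parts and the Cauchy--Schwarz inequality,
\begin{equation}
e^{2\tau} \left\| V + \tfrac12 W \right\|^2_{H^{-1}_\tau}
\le e^{-2\tau} \int_Y a U_\theta^2 \, d\theta
\le \frac14 e^{-2\tau} \int_Y |Q|^2 \mu.
\end{equation}
Proposition \ref{mono} gives (\ref{est2}). The last statement of the theorem
follows from the triangle inequality.
\end{proof}

The proof applies unchanged when $E$ has unipotent holonomy fixing
$\partial_1$, since $U$, $V$, $W$ and $\mu$ are still globally defined on $Y$.

\begin{remark}
One can also see directly that the holonomy hypothesis in
\cite[Theorem 1.6]{Lott} always holds. If $c > 0$ is the nonzero twist
constant, then \cite[(8), (12)]{Isenberg-Weaver} give
$\partial_t (a^{-1}) = \frac{c}{2} \partial_t B^2$. Thus
$\int_Y B^2 \, d\theta$ differs by a constant from the positive quantity
$\frac{2}{c} \int_Y a^{-1} d\theta$.
\end{remark}

\section{Discussion} \label{sect3}

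We derived both of the torus symmetry theorems of \cite{Lott} from the trace
of (\ref{key}). That identity needs no symmetry and no gauge condition. For
any vacuum foliation by closed spacelike hypersurfaces, it says that the
derivative of $\int H \dvol$ is $\int \ell R \dvol$. The role of the symmetry
and the areal gauge is to make $-R$ a square that controls the spatial
derivatives of $G$. It would be interesting to find foliations with this
property when the orbits have higher codimension.

Like the theorems that they reprove, our estimates are integral ones. They
give no pointwise asymptotics, and they do not decide whether the condition
on $W$ in Theorem \ref{thm2} holds. The results of \cite{Lott} on Kasner
rigidity, type-I flows and causal pasts are independent of the theorems
treated here, and we have not considered them.

\begin{thebibliography}{9}

\bibitem{Choquet-Bruhat1} Y. Choquet-Bruhat,
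``Future complete Einsteinian space times with $U(1)$ symmetry, the
unpolarized case'', arXiv:gr-qc/0305060 (2003).

\bibitem{Choquet-Bruhat2} Y. Choquet-Bruhat,
{\em General relativity and the Einstein equations},
Oxford University Press, Oxford (2009).

\bibitem{Isenberg} J. Isenberg,
``On strong cosmic censorship'', arXiv:1505.06390 (2015).

\bibitem{Isenberg-Moncrief} J. Isenberg and V. Moncrief,
``Asymptotic behavior of the gravitational field and the nature of
singularities in Gowdy spacetimes'', Ann. Physics 199, p. 84--122 (1990).

\bibitem{Isenberg-Weaver} J. Isenberg and M. Weaver,
``On the area of the symmetry orbits in $T^2$ symmetric spacetimes'',
Class. Quantum Grav. 20, p. 3783--3796 (2003). Equation numbers refer to
arXiv:gr-qc/0304019.

\bibitem{Lott} J. Lott,
``On the initial geometry of a vacuum cosmological spacetime'',
Class. Quantum Grav. 37, 085017 (2020). Theorem and section numbers refer to
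arXiv:1908.02185.

\bibitem{Petersen} P. Petersen,
{\em Riemannian geometry}, third edition, Springer, Cham (2016).

\bibitem{Ringstrom1} H. Ringstr\"om,
``Existence of an asymptotic velocity and implications for the asymptotic
behavior in the direction of the singularity in $T^3$-Gowdy'',
Comm. Pure Appl. Math. 59, p. 977--1041 (2006).

\bibitem{Ringstrom2} H. Ringstr\"om,
``Instability of spatially homogeneous solutions in the class of
$T^2$-symmetric solutions to Einstein's vacuum equations'',
Comm. Math. Phys. 334, p. 1299--1375 (2015).

\end{thebibliography}

\end{document}
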